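\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\Mos}{\mathrm{Mos}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Dyn}{\mathrm{Dyn}}
\newcommand{\cD}{\mathcal{D}}

\title{Replicator Dynamics and $\Phi$-Regret Minimization\\ Beyond $2\times2$ Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong swap regret compares a learner with every measurable transformation of its mixed strategies. Piliouras et al.\ proved that the replicator dynamics (RD) minimizes it in generic $2\times2$ games, and gave numerical evidence that RD minimizes the related mosaic regret in larger zero-sum games. We determine how far these guarantees extend. In every bimatrix game, from almost every initial condition, a player's strong swap regret \emph{equals} either its external regret or its dynamic regret, according to the rank of its payoff differences. In a generic game, from almost every initial condition, a player with three or more strategies minimizes it exactly when play converges to a strict Nash equilibrium. Mosaic regret over polyhedral partitions behaves better. We prove that RD minimizes it in all generic $n\times2$ games, and in all generic zero-sum games whose equilibrium uses at most two strategies per player. This range is sharp. In almost every other zero-sum game, and in Rock--Paper--Scissors, even ordinary swap regret grows linearly from most initial conditions near the equilibrium.
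\end{abstract}

\section{Introduction}\label{sec:intro}

A regret guarantee describes a learning process by listing the deviations that would not have improved on it. The $\Phi$-regret framework \citep{GJ03,SL07,GGM08} allows this list to be any family of maps of the mixed-strategy simplex. Algorithms designed for large families tend to be elaborate, so one would like to know which families the simplest dynamics already handle.

\citet{P22} gave a striking answer for the replicator dynamics (RD) in self-play: in generic $2\times2$ games, RD has no regret against \emph{any} measurable deviation. They call this strong swap regret, and they introduce mosaic regret, its piecewise affine variant. Their simulations suggest that RD also minimizes mosaic regret in some $3\times3$ zero-sum games. They note that exactly symmetric initial conditions in Rock--Paper--Scissors are an exception, and they leave larger games open.

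Later work explains part of this picture. \citet{P26} bound the ordinary swap regret of RD by a constant when there are two strategies. \citet{A24} and \citet{SFJ26} show that, against an adversary, first-order methods control the deviations that define exact one-forms, while deviations with nonzero circulation can be exploited. These results do not decide what happens in larger games in self-play, where the opponent is another RD learner and cannot choose the path.

In this paper we treat games of all sizes. Our contributions are as follows.
\begin{enumerate}
\item \emph{The exact value of strong swap regret} (Theorem~\ref{thm:exact}). In every bimatrix game and from almost every initial condition, it equals external regret if the player's payoff differences have rank at most one, and dynamic regret otherwise. The first case covers all $2\times2$ games, with an optimal constant bound.
\item \emph{When it is minimized} (Theorems~\ref{thm:generic} and~\ref{thm:zs}). We characterize this, for almost every initial condition, in all generic bimatrix games and in all zero-sum games.
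\item \emph{A larger range for mosaic regret} (Theorem~\ref{thm:mosaic}). Over polyhedral partitions, RD minimizes mosaic regret from every interior initial condition in generic $n\times2$ games. It also does so in generic zero-sum games of any size whose equilibrium has support size at most two.
\item \emph{Sharpness of that range} (Theorem~\ref{thm:kam} and Proposition~\ref{prop:rps}). In almost every zero-sum game with support size at least three, ordinary swap regret is linear on a set of initial conditions of density one at the equilibrium. In almost every $3\times3$ zero-sum game with an interior equilibrium, it is linear on a whole punctured neighborhood. The density statement also holds for Rock--Paper--Scissors. So the extension suggested by the simulations is false, for every partition.
\end{enumerate}

Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:regret} defines the notions of regret. Section~\ref{sec:strong} analyzes strong swap regret and Section~\ref{sec:mosaic} analyzes mosaic regret. Section~\ref{sec:disc} discusses related work and what remains open.

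\section{Preliminaries}\label{sec:prelim}

\subsection{Game Theory}

A game is a pair $A,B\in\R^{n\times m}$ with $n,m\ge2$. At the profile $z=(x,y)\in\Delta_n\times\Delta_m$, the row and column players receive $x^\top Ay$ and $x^\top By$. The game is zero-sum if $B=-A$. We write $A_{IJ}$ for the submatrix with rows $I$ and columns $J$. We say that $y$ \emph{equalizes} $I$ if $(Ay)_i$ is the same for all $i\in I$, and likewise for $x$ and $B^\top$.

Let $[u]$ be the class of $u\in\R^n$ modulo constant vectors. The \emph{rank of payoff differences} $r(A)$ is the rank of the linear map $y\mapsto[Ay]$ on $\R^m$. Note that $r(A)\le n-1$.

\begin{definition}[Generic games]
A game is generic if $A$ and $B^\top$ both satisfy the following conditions, stated for $A$.
\begin{itemize}
\item[(G1)] If $|I|=|J|+1\ge2$, then $A_{IJ}$ with an appended column of ones is invertible.
\item[(G2)] For distinct rows $i_1,\dots,i_4$, the vectors $A_{i_1}-A_{i_2}$ and $A_{i_3}-A_{i_4}$ are linearly independent when restricted to any two columns.
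\end{itemize}
\end{definition}

Almost every game, and almost every zero-sum game, is generic. For $2\times2$ games the definition only asks for unique best responses to pure strategies. A generic game with $n\ge3$ has $r(A)\ge2$.

\begin{lemma}\label{lem:gen}
In a generic game, let $y\in\Delta_m$ be supported in $J$ and equalize $I$. Then:
\begin{itemize}
\item[(a)] $|I|\le|J|$.
\item[(b)] If $|I|=|J|$, the only $w\in\R^J$ with $\sum_jw_j=0$ and $A_{IJ}w$ constant is $w=0$.
\end{itemize}
The same holds with the players exchanged.
\end{lemma}

\begin{proof}
Part (a) is immediate from (G1). For (b), if $w\ne0$, move from $y$ in the direction $w$ until a coordinate in $J$ vanishes. This contradicts (a).
\end{proof}

\subsection{Replicator Dynamics}

Both players follow RD,
\[
\dot x_i=x_i\big((Ay)_i-x^\top Ay\big),\qquad \dot y_j=y_j\big((B^\top x)_j-x^\top By\big),
\]
from an interior initial condition. We write $u^t=Ay^t$, and $\bar x^T,\bar y^T$ for the time averages over $[0,T]$. We use the following standard facts.

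In the \emph{logit} coordinates $\log(x_i/x_{i_0})$, $\log(y_j/y_{j_0})$, each player's velocity depends only on the other player's position. Hence the flow preserves volume in these coordinates \citep{H96}. Integrating gives
\begin{equation}\label{eq:soft}
x_i^T\ \propto\ x_i^0\exp\big(T(A\bar y^T)_i\big).
\end{equation}
If an interior orbit converges, its limit is a Nash equilibrium. At a rest point, each player's strategy equalizes the support of the other's. By Lemma~\ref{lem:gen}, in a generic game the two supports have the same size and determine the rest point. So there are finitely many rest points.

In a zero-sum game, the time averages approach the set of equilibria. A generic zero-sum game has a unique equilibrium, because that set is convex and finite. For a rest point $\hat z$ of a zero-sum game, put $\hat v=\hat x^\top A\hat y$ and $H_{\hat z}=D_{\rm KL}(\hat x\|x)+D_{\rm KL}(\hat y\|y)$. Then \citep[cf.][]{MPP18}
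\begin{equation}\label{eq:kl}
\dot H_{\hat z}=-\sum_i\big(\hat v-(A\hat y)_i\big)x_i-\sum_j\big((A^\top\hat x)_j-\hat v\big)y_j .
\end{equation}

\section{From Swap Regret to Mosaic Regret and Strong Swap Regret}\label{sec:regret}

Regret refers to the row player unless stated otherwise. The regret against a deviation $\phi:\Delta_n\to\Delta_n$ is $\int_0^T\langle\phi(x^t)-x^t,u^t\rangle\dd t$. Taking the supremum over a family of deviations gives:
\begin{itemize}
\item \emph{external regret} $\Ext(T)$, for constant maps;
\item \emph{swap regret} $\Swap(T)$, for affine maps, which are the mixtures of the maps that swap pure strategies;
\item \emph{mosaic regret} $\Mos_\Omega(T)$, for maps that are affine on each cell of a finite Borel partition $\Omega$;
\item \emph{strong swap regret} $\Str(T)$, for all Borel maps.
\end{itemize}
The last two notions are those of \citet{P22}. A regret is \emph{minimized} if it is $o(T)$. A partition is \emph{polyhedral} if its cells are the sets on which finitely many linear functionals have prescribed signs. Every finite partition into polyhedra is refined by such a partition.

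\emph{Dynamic regret} compares the player with a best response at every instant:
\[
\Dyn(T)=\int_0^T\Gamma(z^t)\dd t,\qquad \Gamma(x,y)=\max_i(Ay)_i-x^\top Ay .
\]
Clearly $\Ext\le\Swap\le\Mos_\Omega\le\Str\le\Dyn$. Under RD,
\begin{equation}\label{eq:ext}
\Ext(T)=\max_i\log(x_i^T/x_i^0)\le\log\big(1/\min_ix_i^0\big).
\end{equation}

\section{Analysis of Replicator Dynamics under Strong Swap Regret}\label{sec:strong}

We first show that strong swap regret sits at one end of this chain of inequalities.

\begin{theorem}\label{thm:exact}
Consider any bimatrix game.
\begin{itemize}
\item[(I)] If $r(A)\le1$, then $\Str(T)=\Ext(T)$ for all $T$ and all interior initial conditions. This holds whatever measurable strategy path the opponent follows.
\item[(II)] If $r(A)\ge2$, then for almost every initial condition $\Str(T)=\Dyn(T)$ for all $T$. One deviation, constant on the cells of a Borel partition with at most $n$ cells, attains this value for all $T$.
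\end{itemize}
\end{theorem}

Case I includes every player with two strategies. The resulting bound \eqref{eq:ext} is optimal, since it is approached when the initially least likely strategy is strictly dominant. Case II shows that, if arbitrary Borel partitions are allowed, mosaic regret is no weaker than strong swap regret.

\subsection{Case I: Rank at Most One}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(I)]
Write $[u^t]=\dot s^t[a]$, with $a\in\R^n$ fixed and $s$ Lipschitz with $s^0=0$. Then $x^t=X(s^t)$, where $X_i(s)\propto x_i^0e^{sa_i}$. For every Borel $\phi$, a change of variables gives
\[
\int_0^T\langle\phi(x^t)-x^t,u^t\rangle\dd t=\int_0^{s^T}\langle\phi(X(s))-X(s),a\rangle\dd s .
\]
If $s^T\ge0$, the right side is maximized by the constant deviation to a strategy with largest $a_i$. If $s^T<0$, it is maximized by one with smallest $a_i$.
\end{proof}

\subsection{Case II: Rank at Least Two}

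In Case I, gains cancel because the learner retraces its path in the opposite direction. An analytic curve can only do this by coming to a stop.

\begin{lemma}\label{lem:curve}
Let $\gamma$ be a real analytic curve in a Euclidean space, defined on an open interval, with nowhere vanishing velocity. Only countably many pairs $s<s'$ have $\gamma(s)=\gamma(s')$ and different unit tangents.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length, which preserves analyticity. It suffices to show that each such pair $(s,s')$ is isolated. Choose a linear functional $\ell$ that vanishes on neither tangent. The branches of $\gamma$ near $s$ and near $s'$ are then graphs of analytic functions of $\ell$. If the pair is not isolated, these functions agree on a set with an accumulation point, so they coincide.

Hence $\gamma(s+h)=\gamma(s'\pm h)$ for small $h$, and the sign is negative because the tangents differ. By analytic continuation, $\gamma(s+h)=\gamma(s'-h)$ for $0\le h\le s'-s$. Differentiating at $h=(s'-s)/2$ gives a zero velocity, a contradiction.
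\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(II)]
The set of interior profiles with $[Ay]=0$ is empty or has codimension $r(A)\ge2$. So the union of the orbits through it is a null set.

On any other orbit, the curve $[\log x^t]$ is analytic and has velocity $[u^t]\ne0$. By Lemma~\ref{lem:curve}, for all but countably many $t$, the equality $x^{t'}=x^t$ implies that $[u^{t'}]$ is a positive multiple of $[u^t]$. In that case the best responses at $t$ and $t'$ are the same.

The sets $\Omega_i=\{x^t:t\ge0,\ i\text{ is a best response to }y^t\}$ are $\sigma$-compact. Let $\phi(x)$ be the first pure strategy $i$ with $x\in\Omega_i$, or strategy $1$ if there is none. Then $\phi(x^t)$ is a best response to $y^t$ for almost every $t\ge0$.
\end{proof}

\subsection{Generic Games}

It remains to decide when dynamic regret is sublinear.

\begin{theorem}\label{thm:generic}
In a generic game with $n\ge3$, almost every initial condition satisfies one of two alternatives. Either the orbit converges to a strict Nash equilibrium and $\Str(T)$ is bounded, or $\limsup_T\Str(T)/T>0$.
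\end{theorem}

Let $R$ be the set of rest points with $\Gamma=0$. The following lemma needs no genericity.

\begin{lemma}\label{lem:rest}
If $\Dyn(T)=o(T)$, the orbit lies in any given neighborhood of $R$ for a set of times of density one.
\end{lemma}

\begin{proof}
Let $\mu$ be a weak limit of the empirical measures of the orbit. It is invariant and $\int\Gamma\dd\mu=0$, so its support is an invariant subset of $\{\Gamma=0\}$. On $\{\Gamma=0\}$ we have $\dot x=0$. Thus along an orbit in the support, $x$ is constant and $y^t_j\propto y^0_je^{t(B^\top x)_j}$ converges. By Poincar\'e recurrence, $\mu$-almost every point is therefore a rest point. So $\mu(R)=1$ for every such $\mu$.
\end{proof}

\begin{lemma}\label{lem:stat}
In a generic game, suppose $\Dyn(T)=o(T)$. Then there is a Nash equilibrium $z^*$ such that the orbit lies in any given neighborhood of $z^*$ for a set of times of density one. The probabilities of the strategies outside the supports of $z^*$ decay exponentially.
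\end{lemma}

\begin{proof}
The set $R$ is finite. By Lemma~\ref{lem:gen}(a), at a point of $R$ the row player's best responses are exactly the strategies in its support. So there is $\delta>0$ such that, near each point of $R$,
\[
x_i\ge\delta\ \text{ for $i$ in its row support},\qquad \max_l u_l-u_i\ge\delta\ \text{ for all other $i$}.
\]
Let $D_i(T)=\int_0^T(\max_lu^t_l-u_i^t)\dd t$. This function is nondecreasing, and
\[
\log x_i^T=\log x_i^0+\Dyn(T)-D_i(T).
\]

Suppose $D_i(T)\ne o(T)$. Choose $\eps\in(0,\delta/2)$ with $D_i(T)\ge\eps T$ for arbitrarily large $T$. For every large $T$ with this property, $x_i<\delta$ on $[T,2T]$. Lemma~\ref{lem:rest} then gives
\[
D_i(2T)\ge\eps T+\delta T-o(T)\ge2\eps T .
\]
By induction, $D_i(t)\ge\eps t/2$ for all large $t$, so $x_i^t$ decays exponentially.

Let $I=\{i:D_i(T)=o(T)\}$, and let $R_I$ be the set of points of $R$ with row support $I$. The orbit eventually avoids the points of $R$ whose row support is not contained in $I$. It spends a density-zero set of times near those whose row support omits an element of $I$. So it lies in any neighborhood of $R_I$ for a set of times of density one.

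Suppose $z^{T_l}\to(x,y)\in R_I$ and $\bar x^{T_l}\to\hat x$ along times $T_l\to\infty$. Let $J$ be the support of $y$. By the column version of \eqref{eq:soft}, every $j\in J$ is a best response to $\hat x$. Both $\hat x$ and $x$ are supported in $I$ and equalize $J$, and $|I|=|J|$. Lemma~\ref{lem:gen}(b) gives $\hat x=x$.

Every limit point of $\bar x^T$ arises in this way, after changing the times by $o(T_l)$ and passing to a subsequence. The limit set of $\bar x^T$ is therefore finite. It is also connected, so $\bar x^T\to x^*$ for some $x^*$.

Now let $(x,y)\in R_I$ be any limit point of the orbit. We have shown that $x=x^*$ and that $J$ consists of best responses to $x^*$. By Lemma~\ref{lem:gen}(a), $J$ is the set of all best responses to $x^*$. So this limit point is unique, and it is a Nash equilibrium. Finally, \eqref{eq:soft} shows that $y_j^t$ decays exponentially for $j\notin J$.
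\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Theorem~\ref{thm:exact}(II) we may replace $\Str$ by $\Dyn$. Suppose $\Dyn(T)=o(T)$, and let $z^*$ be given by Lemma~\ref{lem:stat}. Let its supports $I,J$ have size $k$. If $k=1$, then $z^*$ is strict and the orbit converges to it exponentially, so $\Dyn$ is bounded.

Fix an equilibrium $z^*$ with $k\ge2$. We show that the initial conditions leading to it form a null set. Let $Z_N$ consist of those whose initial logits are at most $N$ in absolute value, and whose total off-support probability has time integral at most $N$. It suffices to show that each $Z_N$ is null.

Take logits relative to some $i_0\in I$ and $j_0\in J$. Let $U_\eps$, for $\eps\le1$, be the set of profiles whose $2k-2$ logits inside the supports are within $\eps$ of those of $z^*$. Put $Y^t=\int_0^t(y^s-y^*)\dd s$. Then
\begin{equation}\label{eq:Y}
[\log x^t]=[\log x^0]+t[Ay^*]+[AY^t].
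\end{equation}
Suppose $z^0\in Z_N$ and $z^t\in U_\eps$. The entries of $Y^t$ sum to zero, and those outside $J$ are $O_N(1)$. By \eqref{eq:Y}, the entries of $AY^t$ in $I$ differ from each other by $O_N(1)$. Lemma~\ref{lem:gen}(b) now gives $Y^t=O_N(1)$. So, by \eqref{eq:Y} again, the logits of $x^t$ lie within $O_N(1)$ of those of $t[Ay^*]$. The same argument applies to $y^t$.

Hence $z^t$ lies in a set of volume $O_N(\eps^{2k-2})$ that does not depend on $z^0$. By volume preservation,
\[
\mathrm{vol}\{z^0\in Z_N:z^t\in U_\eps\}=O_N(\eps^{2k-2})\quad\text{uniformly in }t .
\]
Average over $t\in[0,T]$ and let $T\to\infty$. Every orbit from $Z_N$ lies in $U_\eps$ for a set of times of density one, so $\mathrm{vol}(Z_N)=O_N(\eps^{2k-2})$. Now let $\eps\to0$.
\end{proof}

\subsection{Zero-Sum Games}

For zero-sum games we can dispense with genericity.

\begin{theorem}\label{thm:zs}
In any zero-sum game, let $I$ and $J$ be the sets of rows and columns used in some equilibrium. For almost every initial condition, the row player minimizes strong swap regret if and only if $r(A)\le1$ or all entries of $A_{IJ}$ are equal.
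\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exact}, it suffices to show that, for almost every initial condition, $\Dyn(T)=o(T)$ if and only if $A_{IJ}$ is constant.

By strict complementarity \citep{GT56}, some equilibrium $z^*$ has supports $I,J$ and no best responses outside them. Apply \eqref{eq:kl} to $z^*$. It shows that the probabilities in $I$ and $J$ stay bounded below, and that the total probability $\theta^t$ outside them is integrable. Since $\theta^t$ is Lipschitz, it tends to zero.

If $A_{IJ}$ is constant, the logits inside $I$ and $J$ have derivatives $O(\theta^t)$. So the orbit converges, its limit is an equilibrium, and $\Dyn(T)=o(T)$.

Conversely, suppose $\Dyn(T)=o(T)$. By Lemma~\ref{lem:rest}, some limit point $\hat z$ of the orbit is a rest point, and its supports must be $I,J$. By \eqref{eq:kl}, $\dot H_{\hat z}=O(\theta^t)$. So $H_{\hat z}$ converges, necessarily to zero. Thus $z^t\to\hat z$ and $\hat z$ is an equilibrium. Every term of \eqref{eq:kl} with a nonzero coefficient then decays exponentially. Hence so does $H_{\hat z}$, and by Pinsker's inequality so does $|z^t-\hat z|$.

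Suppose also that $A_{IJ}$ is not constant. Its columns all have the same $x^*$-average, so two of its rows differ. Their difference $a\in\R^J$ is nonzero and orthogonal to $y^*$, hence nonconstant. It is also orthogonal to $\hat y$. The orbit therefore belongs, for some integer $N$, to the set of orbits with initial logits bounded by $N$ that satisfy
\[
\min_{j\in J}y_j^t\ge1/N,\qquad\Big|\sum_{j\in J}a_jy_j^t\Big|\le Ne^{-t/N}\qquad\text{for all }t\ge0 .
\]
At time $t$, all logits of these orbits are $O_N(1+t)$, and the logits inside $J$ lie in a set of measure $O_N(e^{-t/N})$. The volume that the orbits occupy tends to zero. By volume preservation, their initial conditions form a null set.
\end{proof}

\section{Mosaic Regret Beyond $2\times2$ Games}\label{sec:mosaic}

The partition in Theorem~\ref{thm:exact}(II) is tailored to the orbit and may be very irregular. We now turn to polyhedral partitions, for which the guarantee extends beyond $2\times2$ games.

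\subsection{Case I: At Most Two Strategies in Play}

\begin{theorem}\label{thm:mosaic}
Consider a generic game that has $\min\{n,m\}=2$, or that is zero-sum with an equilibrium of support size at most two. From every interior initial condition, both players have $\Mos_\Omega(T)=o(T)$ for every polyhedral partition $\Omega$.
\end{theorem}

We first show that the time average of a player with two strategies converges. We then show that this controls the other player's mosaic regret.

\begin{proposition}\label{prop:avg}
In a generic $n\times2$ game, $\bar y^T$ converges.
\end{proposition}

\begin{proof}
Let $v=\bar y_1^t$ and $w=\log(y_1^t/y_2^t)$. Let $\beta_i=B_{i1}-B_{i2}$ and $\ell_i(v)=A_{i1}v+A_{i2}(1-v)$. By (G1), the $\beta_i$ are nonzero and the affine functions $\ell_i$ are distinct. By \eqref{eq:soft}, $x^t=X(t,v)$ with $X_i(t,v)\propto x_i^0e^{t\ell_i(v)}$. Therefore
\[
\dot v=(y_1-v)/t,\qquad\dot w=F(t,v):=\langle\beta,X(t,v)\rangle .
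\]
Put $G(t,v)=\int_0^vF(t,v')\dd v'$. We have
\[
\partial_tF=\sum_{i<j}X_iX_j(\beta_i-\beta_j)(\ell_i-\ell_j),\qquad X_iX_j=O\big(e^{-t|\ell_i-\ell_j|}\big).
\]
For a fixed affine function $\ell$, $\int_0^1|\ell|e^{-t|\ell|}\dd v=O(t^{-2})$. Hence $\partial_tG=O(t^{-2})$ uniformly in $v$. Moreover, $G(t,\cdot)$ converges uniformly to a piecewise linear function $G_\infty$ whose slopes are among the $\beta_i$.

Let $W=\log(1+e^w)-vw$, so that $0\le W=O(t)$ for $t\ge1$. Let $S=\log(1+e^w)-y_1w\in[0,\log2]$ be the entropy of $y$. Since $w(y_1-v)=W-S$, we have $\dot W=tF\dot v-(W-S)/t$. It follows that
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac Wt-G(t,v)\Big)=-\frac{2W}{t^2}+\frac S{t^2}-\partial_tG=-\frac{2W}{t^2}+O(t^{-2}).
\]
The function being differentiated is bounded for $t\ge1$. So it converges, and $\int_1^\infty Wt^{-2}\dd t<\infty$. As a function of $\log t$, the ratio $W/t$ is thus nonnegative, integrable and Lipschitz. Hence it tends to zero, and $G_\infty(v)$ converges. The level sets of $G_\infty$ are finite and the limit set of $v$ is connected, so $v$ converges.
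\end{proof}

\begin{proposition}\label{prop:poly}
In a generic game, suppose $\bar y^T\to y^*$, where the support $J$ of $y^*$ has size at most two. Then $\Mos_\Omega(T)=o(T)$ for every polyhedral $\Omega$.
\end{proposition}

\begin{proof}
Let $\delta_i=\max_l(Ay^*)_l-(Ay^*)_i$. By \eqref{eq:soft}, $\log x_i^t=-\delta_it+o(t)$. By Lemma~\ref{lem:gen}(a), at most two of the $\delta_i$ vanish. If only one does, $x^t$ converges to a pure strategy and $y^t$ converges to the unique best response to it. The limit is an equilibrium, so $\Dyn(T)=o(T)$.

Otherwise, say $\delta_1=\delta_2=0$. Then $|J|=2$, and by (G2) the positive numbers $\delta_3,\dots,\delta_n$ are distinct. Let $s=\log(x_2/x_1)$. Then $s^t=o(t)$, and both $\dot s=u_2-u_1$ and $\ddot s$ are bounded.

On the segment of strategies supported in $J$, the function $u_2-u_1$ is affine and nonconstant, and it vanishes at $y^*$. So there is a fixed $c\in\R^n$ with
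\[
u=u_1\one-\delta+\dot s\,c+O(\theta),\qquad\theta=\sum_{j\notin J}y_j .
\]
Here $\int_0^T\theta\dd t=o(T)$, $\langle\phi(x),\delta\rangle\ge0$ and $\langle x^t,\delta\rangle\to0$. Hence, uniformly in $\phi$, the regret against $\phi$ is at most
\begin{equation}\label{eq:line}
\int_0^T\langle\phi(x^t)-x^t,c\rangle\,\dot s^t\dd t+o(T).
\end{equation}

We claim that $s^t$ essentially determines the cell of $x^t$. Let $\langle\gamma,x\rangle$, with $\gamma\ne0$, be one of the functionals defining $\Omega$. If $\gamma_1=\gamma_2=0$, the nonzero term with the smallest $\delta_i$ dominates, so the sign is eventually constant. Otherwise $\gamma_1x_1+\gamma_2x_2=x_1(\gamma_1+\gamma_2e^s)$ vanishes for at most one value of $s$. At distance at least $\eps$ from that value it has size $e^{-o(t)}$, so it dominates the other terms.

Thus there are a finite set $\Sigma\subset\R$ and a piecewise constant assignment of cells $s\mapsto C(s)$ with the following property. For every $\eps>0$ and all large $t$, we have $x^t\in C(s^t)$ unless $\mathrm{dist}(s^t,\Sigma)<\eps$. Let $\chi$ be the indicator of the $\eps$-neighborhood of $\Sigma$.

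The affine maps from a cell into $\Delta_n$ extend to linear maps of uniformly bounded norm. Also $x^t-(1,e^{s^t},0,\dots,0)/(1+e^{s^t})\to0$. So for each piecewise affine $\phi$ there is a Borel function $\psi$, bounded independently of $\phi$, such that
\[
\langle\phi(x^t)-x^t,c\rangle=\psi(s^t)+O(\chi(s^t))+o(1),
\]
with errors uniform in $\phi$. The first term contributes $\int_{s^0}^{s^T}\psi\dd s=o(T)$ to \eqref{eq:line}. For the second, let $\Psi$ be a primitive of $\chi$ with $\Psi=O(\eps)$. Then
\[
\int_0^T\chi(s)\dot s^2\dd t=\big[\Psi(s)\dot s\big]_0^T-\int_0^T\Psi(s)\ddot s\dd t=O\big(\eps(T+1)\big).
\]
By Cauchy--Schwarz, $\int_0^T\chi(s)|\dot s|\dd t=O(\sqrt\eps\,(T+1))$. Hence $\limsup_T\Mos_\Omega(T)/T=O(\sqrt\eps)$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mosaic}]
In an $n\times2$ game, Theorem~\ref{thm:exact}(I) covers the column player, and Propositions~\ref{prop:avg} and~\ref{prop:poly} cover the row player. The $2\times m$ case is symmetric. In the zero-sum case the time averages converge to the equilibrium, so Proposition~\ref{prop:poly} applies to both players.
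\end{proof}

\subsection{Case II: Three or More Strategies in Play}

Call an interior initial condition \emph{exploitable} if $\liminf_T\Swap(T)/T>0$ for both players. From such an initial condition, mosaic regret is linear for every partition. Moreover, the time average of the joint distribution of play eventually stays away from the set of correlated equilibria.

\begin{theorem}\label{thm:kam}
For almost every $A\in\R^{n\times m}$, the following holds in the zero-sum game $(A,-A)$ if its equilibrium $z^*$ has support size $k\ge3$.
\begin{itemize}
\item[(i)] Among the profiles within distance $r$ of $z^*$, the proportion that are exploitable tends to one as $r\to0$.
\item[(ii)] If $k=3$, every interior initial condition near $z^*$ is exploitable unless its orbit converges to $z^*$. In a $3\times3$ game, the only exception is $z^*$ itself.
\end{itemize}
\end{theorem}

We treat the fully mixed case first. There, swap regret is bounded below by the covariance of the players' strategies. We compute this covariance to fourth order, and use KAM theory to show that it does not average out over time.

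\subsubsection{Swap Regret and Covariance}

Let $A$ be $k\times k$ with a unique equilibrium, which is fully mixed. Put $d=k-1\ge2$. A singular value decomposition gives
\begin{equation}\label{eq:svd}
A_{ij}=v+\sum_{a=1}^d\omega_af_a(i)g_a(j),\qquad\omega_a>0 .
\end{equation}
Here $v$ is the value of the game, $(\one,f_1,\dots,f_d)$ is an orthonormal basis of $L^2(x^*)$, and $(\one,g_1,\dots,g_d)$ is one of $L^2(y^*)$. Introduce coordinates $q,p\in\R^d$ by
\[
x_i=x_i^*e^{q\cdot f(i)-K(q)},\qquad y_j=y_j^*e^{p\cdot g(j)-L(p)},
\]
where $K$ and $L$ normalize the distributions. Put $\xi_a=\langle f_a,x\rangle=\partial_aK$ and $\eta_a=\langle g_a,y\rangle=\partial_aL$. Then RD reads
\begin{equation}\label{eq:ham}
\dot q_a=\omega_a\eta_a,\qquad\dot p_a=-\omega_a\xi_a .
\end{equation}
This is Hamiltonian for the form $\sum_a\omega_a^{-1}\mathrm dq_a\wedge\mathrm dp_a$, with $H=K+L=H_{z^*}$ \citep[cf.][]{H96}.

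Write $\zeta=(q,p)$ and $E_a=(q_a^2+p_a^2)/2$. The quadratic part of $H$ is $\sum_aE_a$. The cubic parts of $K$ and $L$ are
\[
K_3=\tfrac16\sum\kappa_{abc}q_aq_bq_c,\qquad L_3=\tfrac16\sum\lambda_{abc}p_ap_bp_c,
\]
where $\kappa_{abc}=\sum_ix_i^*f_a(i)f_b(i)f_c(i)$, and $\lambda_{abc}$ is defined in the same way from $y^*$ and $g$.

\begin{lemma}\label{lem:cov}
There is $c>0$ such that both players have $\Swap(T)\ge c\,\big|\int_0^T\xi_a\eta_b\dd t\big|-O(1)$ for all $a,b$.
\end{lemma}

\begin{proof}
For small $\eps$, the affine maps $\phi(x)_i=x_i^*\big(1\pm\eps\,\xi_a(x)f_b(i)\big)$ send the simplex to itself. The regret against them is $K(q^0)-K(q^T)\pm\eps\omega_b\int_0^T\xi_a\eta_b\dd t$, and $0\le K\le H$. The argument for the column player is symmetric.
\end{proof}

\subsubsection{Average Covariance Near the Equilibrium}

Assume that $\omega$ is \emph{non-resonant}, meaning that $\nu\cdot\omega\ne0$ for all $\nu\in\mathbb Z^d$ with $0<|\nu|_1\le4$. Let $\cD$ be the derivative along \eqref{eq:ham}. Its two lowest-order parts are
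\[
\cD_0=\sum_a\omega_a(p_a\partial_{q_a}-q_a\partial_{p_a}),\qquad
\cD_1=\sum_a\omega_a(\partial_aL_3\,\partial_{q_a}-\partial_aK_3\,\partial_{p_a}).
\]
Write $F\approx G$ if $F-G=\cD W+O(|\zeta|^5)$ for some polynomial $W$. On an orbit of small energy $H$, the time averages of $F$ and $G$ then differ by $O(H^{5/2})+O(1/T)$.

Let $\langle\cdot\rangle$ denote the average over independent rotations of the planes $(q_a,p_a)$. It annihilates functions that are odd in $p$. The operator $\cD_0$ is diagonal on monomials in $q_a\pm\mathrm ip_a$, with eigenvalues $\mathrm i\nu\cdot\omega$. So it is invertible on cubic forms, and every quartic form differs from its average by an element of the range of $\cD_0$. Consequently, for $F=F_3+F_4+O(|\zeta|^5)$ with $F_j$ homogeneous of degree $j$,
\begin{equation}\label{eq:avg}
F\approx\langle F_4-\cD_1W\rangle,\qquad\text{where }\cD_0W=F_3 .
\end{equation}
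The right side is a quadratic form in $E=(E_1,\dots,E_d)$.

\begin{lemma}\label{lem:circ}
For $a\ne b$,
\[
q_a^2\dot q_b\approx\mu_{ab}\,E_a(E_a-2E_b),\qquad\mu_{ab}=\frac{\omega_a^2\omega_b\lambda_{aab}}{\omega_b^2-4\omega_a^2}.
\]
\end{lemma}

\begin{proof}
Here $F_3=\omega_bq_a^2p_b$ and $F_4=\omega_bq_a^2\partial_bL_3$. Put $\vartheta=2\omega_a^2/(\omega_b^2-4\omega_a^2)$. Direct differentiation shows that
\[
W=q_a^2q_b+\vartheta\Big((q_a^2-p_a^2)q_b+\frac{\omega_b}{\omega_a}q_ap_ap_b\Big)
\]
solves $\cD_0W=F_3$. Since $W$ is even in $p$, the terms of $\cD_1W$ involving $K_3$ average to zero. So does $q_aq_b\,\partial_aL_3$. What remains of \eqref{eq:avg} is
\[
-\omega_b\vartheta\,\big\langle(q_a^2-p_a^2)\,\partial_bL_3+p_ap_b\,\partial_aL_3\big\rangle
=-\omega_b\vartheta\,\lambda_{aab}\big(-\tfrac12E_a^2+E_aE_b\big).
\]
We used $\langle q_a^2p_a^2\rangle=\frac12E_a^2$, $\langle p_a^4\rangle=\frac32E_a^2$ and $\langle p_a^2p_b^2\rangle=E_aE_b$.
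\end{proof}

\begin{lemma}\label{lem:forms}
\begin{itemize}
\item[(a)] We have $\xi_1\dot q_1\approx P(E)$, where $P$ is a quadratic form whose $E_1^2$ coefficient is $-\frac12\sum_{b\ge2}\kappa_{11b}\mu_{1b}$.
\item[(b)] If $d=2$ and $\lambda_{112}\lambda_{122}\ne0$, then each of $E_1(E_1-2E_2)$ and $E_2(E_2-2E_1)$ is $\approx$ a linear combination of the products $\xi_a\eta_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $\xi_a=q_a+\frac12\sum_{b,c}\kappa_{abc}q_bq_c+O(|q|^3)$. The remainder times any $\dot q_b$ is $\approx0$, because its quartic part is odd in $p$. Discarding total derivatives gives $q_a\dot q_a\approx0$, $q_a^2\dot q_a\approx0$ and $q_aq_b\dot q_a\approx-\frac12q_a^2\dot q_b$.

For (a), it remains to consider $F=q_bq_c\dot q_1$ with $b,c\ne1$. Both $F_4$ and $W$ vanish to second order on the plane of $(q_1,p_1)$. So $F_4-\cD_1W$ vanishes on this plane and contributes no $E_1^2$ term. Lemma~\ref{lem:circ} now gives the stated coefficient.

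For (b), we also have $q_1\dot q_2+q_2\dot q_1\approx0$. Therefore
\[
\begin{pmatrix}\xi_1\dot q_1\\ \xi_1\dot q_2+\xi_2\dot q_1\end{pmatrix}
\approx\frac12\begin{pmatrix}-\kappa_{112}&\kappa_{122}\\ \kappa_{111}-\kappa_{122}&\kappa_{222}-\kappa_{112}\end{pmatrix}
\begin{pmatrix}q_1^2\dot q_2\\ q_2^2\dot q_1\end{pmatrix}.
\]
Compute the mean of $f_1^2f_2^2$ in two ways, expanding $f_1^2$, $f_2^2$ and $f_1f_2$ in the basis $(\one,f_1,f_2)$. This gives
\[
1+\kappa_{111}\kappa_{122}+\kappa_{112}\kappa_{222}=\kappa_{112}^2+\kappa_{122}^2 .
\]
So the $2\times2$ matrix above has determinant $1$. Lemma~\ref{lem:circ} completes the proof.
\end{proof}

\subsubsection{Invariant Tori}

We use two classical results; see \citet{Ar63}, \citet{Po82} and \citet[Section~6.3]{AKN06}.

\begin{theorem}[KAM theory]\label{thm:KAM}
\begin{itemize}
\item[(a)] Let a real analytic Hamiltonian have an elliptic equilibrium with non-resonant frequencies $\omega_a>0$. Write its Birkhoff normal form as $\omega\cdot\tau+\frac12\tau^\top M\tau+O(|\zeta|^5)$, in actions $\tau$. Consider invariant tori that are graphs over the angles, and on which $\tau$ varies by $o(r^2)$ as $r\to0$. If $\det M\ne0$, such tori fill a proportion $1-o(1)$ of the ball of radius $r$. If $\det\left(\begin{smallmatrix}M&\omega\\ \omega^\top&0\end{smallmatrix}\right)\ne0$, they fill a proportion $1-o(1)$ of the energy level $H=r^2$.
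\item[(b)] Let $H=H_0(\tau_1)+\eps H_1(\tau_1,\tau_2)+O(\eps^2)$ be real analytic in action-angle variables with two degrees of freedom, the error bound holding on a fixed complex neighborhood. Suppose $H_0'\ne0$ and $\partial^2H_1/\partial\tau_2^2\ne0$. Then, for initial actions in a compact subset of the domain, the actions stay within $o(1)$ of their initial values for all time, uniformly as $\eps\to0$.
\end{itemize}
\end{theorem}

In our setting $\omega_a\tau_a=E_a+O(|\zeta|^3)$. We also need the usual second-order averaging formula. Let $h=\sum_j|c_j|^2+h_3+h_4+\cdots$, with $\dot c_j=\mathrm i\,\partial h/\partial\bar c_j$. Let $m_\nu$ be the part of $h_3$ that is multiplied by $e^{\mathrm i\nu t}$ under $c\mapsto e^{\mathrm it}c$, and let $\bar h_4$ be the average of $h_4$ under this rotation. The normal form of $h$ has no terms of odd degree, and its quartic part is
\begin{equation}\label{eq:nf}
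\bar h_4-\sum_{\nu\in\{1,3\}}\frac1\nu\sum_j\big(|\partial_{c_j}m_\nu|^2-|\partial_{\bar c_j}m_\nu|^2\big).
\end{equation}

\begin{lemma}\label{lem:ae}
Outside a null set, every $k\times k$ game of the form \eqref{eq:svd} has the following properties: $\omega$ is non-resonant, both determinants in Theorem~\ref{thm:KAM}(a) are nonzero, $\lambda_{112}\lambda_{122}\ne0$, and $P\not\equiv0$.
\end{lemma}

\begin{proof}
The parameters $(v,x^*,f,y^*,g,\omega)$ form an analytic manifold of dimension $k^2$. So the map \eqref{eq:svd} sends null sets of parameters to null sets of games. The pairs $(x^*,f)$ form two connected components, which are exchanged by relabeling two strategies. Relabeling does not change $K$, and the same holds for $(y^*,g)$ and $L$. Hence an analytic function of the Taylor coefficients of $K$ and $L$ that is nonzero somewhere is nonzero almost everywhere.

Choose $f_1$ with at least three distinct values, so that $f_1^2\notin\mathrm{span}(\one,f_1)$. Then $f_2$ can be chosen with $\kappa_{112}\ne0$. So $\kappa_{112}$, and likewise $\lambda_{112}$ and $\lambda_{122}$, are nonzero almost everywhere. When they are nonzero, $\sum_{b\ge2}\kappa_{11b}\mu_{1b}$ is a rational function of $\omega$ with a pole along $\omega_2=2\omega_1$. It is therefore nonzero for almost every $\omega$.

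Now fix a non-resonant $\omega$. The entries of $M$ are polynomials in the Taylor coefficients, so it suffices to find one example where $M$ is definite. Take $x^*=y^*=(\eps,\dots,\eps,1-d\eps)$. The functions $i\mapsto(\one_{i=a}-\eps)/\sqrt\eps$, for $a\le d$, have mean zero and Gram matrix tending to the identity as $\eps\to0$. Let $f=g$ be their Gram--Schmidt orthonormalization. Then, with all derivatives,
\[
\eps^{-1}K(\sqrt\eps\,q)\to\sum_a(e^{q_a}-1-q_a).
\]
This rescaling multiplies $M$ by a positive constant. The limit system consists of $d$ uncoupled Lotka--Volterra oscillators. By \eqref{eq:nf}, each has normal form $E_a+(\frac18-\frac5{24})E_a^2=E_a-\frac1{12}E_a^2$. So $M$ is negative definite for small $\eps$, and both determinants are nonzero. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kam} for fully mixed equilibria]
Assume the properties in Lemma~\ref{lem:ae}.

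(i) Let $\eps>0$. Since $P\not\equiv0$, there is $c>0$ such that $|P(E)|\ge cr^4$ on all but a proportion $\eps$ of the ball of radius $r$. By Theorem~\ref{thm:KAM}(a), all but a proportion $o(1)$ of the ball lies on orbits along which $P(E)$ varies by $o(r^4)$. On orbits with both properties, and for small $r$, Lemma~\ref{lem:forms}(a) gives
\[
\Big|\int_0^T\xi_1\dot q_1\dd t\Big|\ge\tfrac12cr^4T-O(1).
\]
These orbits are exploitable by Lemma~\ref{lem:cov}.

(ii) For $d=2$, every small positive energy level is a three-sphere. By Theorem~\ref{thm:KAM}(a), it contains an invariant torus on which $E_1/E_2$ is close to $1$. This torus is a graph over the angles, so it separates the sphere. Hence every orbit on the level satisfies $E_1\ge0.9E_2$ for all time, or $E_2\ge0.9E_1$ for all time. In the first case,
\[
E_1(E_1-2E_2)-2E_2(E_2-2E_1)=E_1^2+2E_1E_2-2E_2^2\ge cH^2
\]
for an absolute constant $c>0$. By Lemma~\ref{lem:forms}(b), a fixed linear combination of the $\xi_a\eta_b$ then has time average at least $cH^2-O(H^{5/2})-O(1/T)$. Lemma~\ref{lem:cov} applies. The second case is symmetric.
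\end{proof}

\subsubsection{Equilibria on the Boundary}

The remaining case follows from the standard construction of an asymptotic phase \citep{F77}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:kam} in general]
For almost every $A$, the game is generic and the subgame on the supports of $z^*$ satisfies Lemma~\ref{lem:ae}. Near $z^*$ use coordinates $(\zeta,w)$. Here $\zeta$ describes the normalized restrictions of $x$ and $y$ to the supports, and $w\ge0$ lists the other probabilities. Let $V$ be the vector field \eqref{eq:ham} of the subgame, and let $\psi_t$ be its flow. Then
\[
\dot\zeta=V(\zeta)+O(|w|),\qquad\dot w_i=w_i\big(-\delta_i+O(|\zeta|+|w|)\big),
\]
with smooth right sides. Lemma~\ref{lem:gen}(a) gives $\delta:=\min_i\delta_i>0$.

By \eqref{eq:kl}, $z^*$ is Lyapunov stable, and it is stable in both time directions for $\psi_t$. The matrix $DV(0)$ is skew-symmetric, and the full linearization has no eigenvalue with positive real part. Put $\eps=\delta/10$. On a small enough neighborhood, Gronwall's inequality gives, for $t\ge0$,
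\[
\|D\psi_{\pm t}\|+\|Dz^t\|=O(e^{\eps t}),\qquad\|D^2\psi_{-t}\|=O(e^{3\eps t}),\qquad|w^t|+\|Dw^t\|=O(e^{-(\delta-2\eps)t}).
\]
Here $D$ differentiates with respect to the initial condition. The last bound comes from writing $w_i^t$ as $w_i^0$ times the exponential of an integral.

Let $\pi_t(z^0)=\psi_{-t}(\zeta^t)$. Then $\partial_t\pi_t=D\psi_{-t}(\zeta^t)\big(\dot\zeta^t-V(\zeta^t)\big)$ is $O(e^{-\delta t/2})$ in the $C^1$ norm. So $\pi_t$ converges in $C^1$ to a map $\pi$, and $|\zeta^t-\psi_t(\pi(z^0))|\to0$. Every affine deviation of the subgame extends to the full game by fixing the other pure strategies. Hence $z^0$ is exploitable whenever $\pi(z^0)$ is exploitable in the subgame.

Finally, $\pi(\zeta,0)=\zeta$, so $(\pi,w)$ is a bi-Lipschitz change of coordinates near $z^*$. This transfers (i) from the subgame. It also transfers (ii), because $\pi(z^0)=0$ implies $z^t\to z^*$.
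\end{proof}

\subsection{Rock--Paper--Scissors}

Rock--Paper--Scissors, where $(Ay)_j=y_{j-1}-y_{j+1}$ with indices modulo $3$, is the first $3\times3$ game simulated by \citet{P22}. It is resonant, so it needs a separate argument. Let
\[
\rho(z)=\langle x-x^*,y-y^*\rangle/|z-z^*|^2\in[-\tfrac12,\tfrac12].
\]

\begin{proposition}\label{prop:rps}
In Rock--Paper--Scissors, for every $\eps\in(0,\frac12)$, all initial conditions $z^0\ne z^*$ that are close enough to $z^*$ and satisfy $|\rho(z^0)|>\eps$ are exploitable. In particular, the exploitable initial conditions have density one at $z^*$.
\end{proposition}

\begin{proof}
Let $\sigma=e^{2\pi\mathrm i/3}$. Write $x_j=\frac13\exp\big(q\bar\sigma^j+\bar q\sigma^j-K(q)\big)$ with $q\in\mathbb C$, and write $y$ in the same way in terms of $p$. Then
\[
K(q)=|q|^2+\tfrac16(q^3+\bar q^3)-\tfrac14|q|^4+O(|q|^5).
\]
After rescaling time by $\sqrt3$, RD reads $\dot q=\mathrm i\,\partial_{\bar p}K(p)$ and $\dot p=\mathrm i\,\partial_{\bar q}K(q)$.

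Put $q=c_1+\bar c_2$, $p=c_1-\bar c_2$ and $h=\frac12(K(q)+K(p))$. Then $\dot c_j=\mathrm i\,\partial h/\partial\bar c_j$, and in the notation of \eqref{eq:nf},
\[
m_3=\tfrac16c_1^3,\qquad m_1=\tfrac12\bar c_1c_2^2,\qquad\bar h_4=-\tfrac14\big(|c_1|^4+4|c_1|^2|c_2|^2+|c_2|^4\big).
\]
So, in normal form coordinates,
\[
h=|c_1|^2+|c_2|^2-\tfrac13|c_1|^4-2|c_1|^2|c_2|^2+O(|c|^6).
\]
Take the actions $\tau_1=|c_1|^2+|c_2|^2$ and $\tau_2=|c_2|^2$. The quartic part has second derivative $10/3$ in $\tau_2$. After rescaling $c$ by the amplitude $r$ of the orbit, Theorem~\ref{thm:KAM}(b) applies, with small parameter $r^2$, on compact subsets of $\{0<\tau_2<\tau_1\}$.

We have $\rho=\frac12-\tau_2/\tau_1+O(r)$. So for small $r$, an orbit that reaches $|\rho|=3\eps/4$ satisfies $|\rho|>\eps/2$ from then on. Hence, if $|\rho(z^0)|>\eps$, the inner product $\langle x^t-x^*,y^t-y^*\rangle$ keeps its sign and stays bounded away from zero. It is a linear combination of the $\xi_a\eta_b$, so Lemma~\ref{lem:cov} applies.
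\end{proof}

Together, our results identify the sizes of games for which each guarantee holds.

\begin{corollary}
Fix $n,m\ge2$. Ask that RD minimize a given regret for both players, in every generic $n\times m$ game, from almost every initial condition. For strong swap regret, this holds if and only if $n=m=2$. For swap regret, and for mosaic regret over polyhedral partitions, it holds if and only if $\min\{n,m\}=2$.
\end{corollary}

\begin{proof}
The positive statements follow from Theorems~\ref{thm:exact}(I) and~\ref{thm:mosaic}. For the negative ones, pad Matching Pennies, respectively Rock--Paper--Scissors, with strictly dominated strategies. Perturb the result within the zero-sum games, and apply Theorem~\ref{thm:generic}, respectively Theorem~\ref{thm:kam}.
\end{proof}

\section{Discussion}\label{sec:disc}

Several of our arguments have antecedents. Theorem~\ref{thm:exact}(I) is a one-dimensional instance of the exactness principle of \citet{A24} and \citet{SFJ26}, applied to merely measurable deviations. A telescoping form of it appears in \citet{P22}. \citet{FV20} used volume preservation to show that only strict equilibria are asymptotically stable. Theorem~\ref{thm:generic} applies the same tool to orbits that need only be near equilibrium most of the time. Proposition~\ref{prop:avg} is an RD counterpart of the theorem of \citet{B05} on fictitious play in $2\times n$ games, and \citet{HSV09} link the two dynamics in general. \citet{V07} showed that RD can miss the correlated equilibria of non-zero-sum games, and \citet{SAF02} observed invariant tori numerically in Rock--Paper--Scissors. In Theorem~\ref{thm:kam}, it is these regular motions that keep swap regret from averaging out. This is compatible with the plots of \citet{P22}, which track the average opponent strategy on one band of KL-divergences and so test only constant deviations on that band.

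Some questions remain open. Theorem~\ref{thm:kam} is local: it says nothing about orbits far from the equilibrium, and for $k\ge4$ it says nothing about the gaps between the invariant tori. Apart from Rock--Paper--Scissors, we have not treated ordinary swap regret in the exceptional null set of zero-sum games. For games that are neither generic nor zero-sum, Theorem~\ref{thm:exact} gives the value of strong swap regret, but we do not characterize when dynamic regret is sublinear. Finally, all our results are in continuous time.

\end{document}
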